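\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}

\begin{document}

\title{Which curves are connecting curves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connecting curve of a dynamical system is the set on which the acceleration is parallel to the velocity. We determine which curves can play this role for a given smooth flow in $n\ge3$ dimensions. Each real eigendirection at a fixed point carries a charge $\pm1$, and a connecting curve can only join opposite charges. There is no further constraint. Every curve that obeys this rule, has the right tangents at the fixed points, and is elsewhere not tangent to the flow is exactly the connecting curve of the same flow in suitable coordinates. These coordinates can be taken arbitrarily close to the original ones in $C^{1,\alpha}$ for every $\alpha<1$, but not in $C^2$. We also prove connection theorems for the Lorenz and R\"ossler models in their usual coordinates.
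\end{abstract}

\maketitle

\section{Introduction}

Fixed points owe their place in the study of flows to two facts. They do not depend on the coordinates, and their indices obey a global law. It is natural to ask how much of this survives for one-dimensional sets.

Gilmore, Ginoux, Jones, Letellier and Freitas \cite{Gilm10} introduced such a set, the \textit{connecting curve} $JV=\lambda V$, where $V$ is the velocity field and $J$ its Jacobian. They identified it with the locus of zero curvature and observed that it contains the fixed points. In their examples it joins fixed points and the attractor winds around it, although it cuts through the R\"ossler attractor twice. The same equation defines vortex cores in hydrodynamics \cite{Suju95,Roth98} and gradient extremals on energy surfaces \cite{Hoff86,Bego26}.

Byrne, Cebral and Gilmore \cite{Byrn13} noted that one branch passes through a fixed point for each real eigenvalue, and they observed reconnections of the branches numerically. Connecting curves were later proposed as a tool for locating hidden attractors \cite{Guan21}. Binysh, Pollard and Alexander \cite{Biny20} studied the zero-curvature lines of director fields in three dimensions. They oriented these lines and showed that their signed intersection number with a closed surface is twice the degree of the field on it. They also designed fields in which the lines form arbitrary knots.

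These works leave open which curves are possible when the \textit{flow is given}. We answer this question with a necessary and sufficient condition. Necessity comes from a counting argument of the kind used in global bifurcation theory \cite{Rabi71}. Sufficiency is the main result. It uses obstruction theory and the corrugations of convex integration \cite{Grom86}. Corrugations have been used to prescribe the curvature of a single space curve \cite{Ghom07,Wase15,Ghom25}. Here one change of coordinates must bend all trajectories at once, and their curvature must vanish exactly on a prescribed set.

In Sec.~II we fix notation and describe changes of coordinates. In Sec.~III we find the branches at a fixed point and their charges. In Sec.~IV we prove the charge rule. The classification is stated in Sec.~V and its proof is completed in Sec.~VI. In Sec.~VII we apply it to general flows, and we study the R\"ossler and Lorenz models in their usual coordinates. The final Section summarizes the results and their limits.

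\section{Dynamical systems}

We consider
\begin{equation}
\dot X=V(X),\qquad X\in\R^n,
\end{equation}
with $V$ of class $C^\infty$. A dot denotes the derivative along the flow, $\dot f=Df\,V$. The acceleration is $\gamma=JV$. We assume that the set $Z$ of fixed points is finite, possibly empty. At each fixed point we assume that $J$ is invertible and that its real eigenvalues are algebraically simple.

For $X\notin Z$ let $E_X$ be the hyperplane orthogonal to $V(X)$, and let $\Pi$ be the orthogonal projection onto it. These hyperplanes form an oriented vector bundle $E$ over $\R^n\setminus Z$. The normal acceleration $K=\Pi\gamma$ is a section of $E$, and the connecting curve is
\begin{equation}
\CC=Z\cup\{K=0\}.
\end{equation}

Let $Y=h(X)$ be new coordinates, with $h$ a smooth diffeomorphism of $\R^n$. The new velocity and acceleration are
\begin{equation}
\dot h=Dh\,V,\qquad \ddot h=Dh\,\gamma+D^2h(V,V).
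\end{equation}
To compare the new connecting curve with the trajectories we carry it back to the $X$ space. There it is
\begin{equation}\label{Kh}
\CC_h=Z\cup\{K_h=0\},\qquad K_h=\Pi\,(Dh)^{-1}\ddot h .
\end{equation}
We measure the distance from $h$ to the identity with the $C^{1,\alpha}$ norm
\begin{equation}
\|u\|_\alpha=\sup|u|+\sup|Du|+\sup\frac{|Du(X)-Du(X')|}{|X-X'|^\alpha}.
\end{equation}
Any smooth map with $\|h-\mathrm{id}\|_\alpha<1/2$ is a diffeomorphism of $\R^n$.

\section{Connecting curves and fixed points}

Place a fixed point at the origin and let $J_0$ be its Jacobian. List the real eigenvalues as $\lambda_1<\dots<\lambda_r$, with unit eigenvectors $e_1,\dots,e_r$. The following description appears in \cite{Byrn13}, and for gradient fields in \cite{Bego26}. We include a proof.

\medskip\noindent\textbf{Proposition 1.} \textit{Near the fixed point, $\CC$ consists of this point and $r$ smooth arcs through it, one tangent to each $e_j$.}

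\medskip\noindent\textit{Proof.} Put $X=s\omega$ with $|\omega|=1$. The equation
\begin{equation}
\bigl(J(s\omega)-\lambda\bigr)\,V(s\omega)/s=0
\end{equation}
is smooth in $(s,\omega,\lambda)$. At $s=0$ it reads $(J_0-\lambda)J_0\omega=0$, with solutions $(\omega,\lambda)=(\pm e_j,\lambda_j)$. The derivative in $(\omega,\lambda)$ at $(e_j,\lambda_j)$ is
\[
(\xi,l)\mapsto (J_0-\lambda_j)J_0\xi-l\lambda_je_j,\qquad \xi\perp e_j .
\]
It is invertible because $\lambda_j$ is simple and $J_0$ is invertible. The implicit function theorem gives an arc $X=se_j+O(s^2)$. The solution starting at $-e_j$ gives the same arc. Since $|\lambda|\le|J|$, compactness excludes other solutions for small $s$. \hfill$\square$

\medskip
Removing the fixed point splits each arc into two \textit{half-branches}. We give both half-branches tangent to $e_j$ the \textit{charge}
\begin{equation}\label{charge}
\varepsilon_j=(-1)^{j-1}\sgn\det J_0 .
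\end{equation}

A zero of a section $S$ of $E$ is \textit{regular} if $dS:\R^n\to E_X$ is onto. Regular zeros form a smooth curve. Following \cite{Biny20} we orient it by the tangent $T$ for which
\begin{equation}\label{orient}
\begin{split}
&\sgn\det(T,\xi_2,\dots,\xi_n)\\
&\qquad=\sgn\det(V,dS\,\xi_2,\dots,dS\,\xi_n)
\end{split}
\end{equation}
whenever $T,\xi_2,\dots,\xi_n$ is a basis.

\medskip\noindent\textbf{Proposition 2.} \textit{Close to the fixed point the half-branches consist of regular zeros of $K$. Those of positive charge are oriented away from the fixed point, and those of negative charge toward it.}

\medskip\noindent\textit{Proof.} At a point where $JV=\lambda V$ and $V\ne0$,
\[
dK=\Pi\bigl[(J-\lambda)J+D^2V(\,\cdot\,,V)\bigr].
\]
Approach the fixed point along a half-branch with outward tangent $T_0=\pm e_j$. Then $V/|V|$ tends to $\sgn(\lambda_j)T_0$, and $dK$ tends to $(J_0-\lambda_j)J_0$ followed by projection onto $e_j^\perp$. The limit has kernel $\R e_j$. On $\R^n/\R e_j$ its determinant is $\prod\mu(\mu-\lambda_j)$, where $\mu$ runs over the other $n-1$ eigenvalues. This is nonzero, which gives regularity.

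By Eq.~(\ref{orient}) the orientation is outward exactly when
\[
\lambda_j\prod\mu(\mu-\lambda_j)=\det J_0\prod(\mu-\lambda_j)>0 .
\]
In the last product complex pairs contribute positive factors, and exactly $j-1$ real factors are negative. \hfill$\square$

\medskip
Both Propositions hold for $\CC_h$ and $K_h$, with the same eigendirections and charges. To see this, apply them in the $Y$ coordinates and pull back. The Jacobian at a fixed point changes by a similarity, and $Dh$ affects the two sides of Eq.~(\ref{orient}) by the same sign.

\section{Charges and connections}

The next statement requires no smoothness of the connecting curve away from the fixed points.

\medskip\noindent\textbf{Theorem 1 (charge rule).} \textit{For every $h$, each bounded connected component of $\CC_h\setminus Z$ contains equally many positive and negative half-branches.}

\medskip\noindent\textit{Proof.} It is enough to treat $h=\mathrm{id}$. Choose small balls around the fixed points in which Propositions 1 and 2 apply, so that each half-branch meets the boundary sphere once and transversally. Remove the open balls from $\CC$ and call the remainder $\CC'$. The given component leaves a compact component $\mathscr A$ of $\CC'$.

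A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. Hence $\mathscr A$ lies in a compact, relatively open set $\mathscr A'\subset\CC'$ that contains no further points of the spheres. Choose a bounded open set $U$ with $U\cap\CC'=\overline U\cap\CC'=\mathscr A'$.

By the transversality theorem \cite{Hirs76} we can perturb $K$, away from $\partial U$ and from the balls, so that its zeros in $U$ outside the balls are all regular. These zeros form a compact oriented one-dimensional manifold. Its boundary consists of the points of $\mathscr A$ on the spheres. It has as many initial points as terminal points, and Proposition 2 gives the result. \hfill$\square$

\medskip
The number $r$ has the parity of $n$. The total charge of the half-branches at a fixed point is therefore
\begin{equation}\label{total}
2\sum_{j=1}^r\varepsilon_j=
\begin{cases}2\sgn\det J_0,& n\text{ odd},\\ 0,& n\text{ even}.\end{cases}
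\end{equation}
For $n=3$ this agrees with the count in \cite{Biny20}. In odd dimension it follows that the component of $\CC$ through a fixed point is unbounded or contains a fixed point with the opposite sign of $\det J$.

\section{Prescribed curves and connecting curves}

We call a closed set $\Gamma\supset Z$ a \textit{candidate curve} if it has two properties.
\begin{enumerate}
\item[(i)] Near each fixed point it consists of that point and $r$ smooth arcs through it, one tangent to each real eigendirection.
\item[(ii)] The set $\Gamma\setminus Z$ is a smooth one-dimensional submanifold, possibly empty, that is nowhere tangent to $V$.
\end{enumerate}
The components of $\Gamma\setminus Z$ are its \textit{edges}. An edge is a closed loop or has two ends. Each end either goes to infinity or is a half-branch, to which we give the charge (\ref{charge}).

\medskip\noindent\textbf{Theorem 2 (classification).} \textit{Let $n\ge3$ and let $\Gamma$ be a candidate curve. The following are equivalent.}
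\begin{enumerate}
\item[(a)] \textit{$\Gamma=\CC_h$ for some diffeomorphism $h$.}
\item[(b)] \textit{Whenever both ends of an edge are half-branches, their charges are opposite.}
\item[(c)] \textit{For all $0<\alpha<1$ and $\eta>0$ there is a smooth diffeomorphism $h$ with $\|h-\mathrm{id}\|_\alpha<\eta$ and $\CC_h=\Gamma$.}
\end{enumerate}

Theorem 1 shows that (a) implies (b), and (c) clearly implies (a). We prove that (b) implies (c) in Sec.~VI.

\medskip\noindent\textbf{Remark 1:} Some restriction on tangency is needed. A trajectory segment contained in $\CC_h$ is straight in the new coordinates, so a periodic orbit can never be an edge.

The restriction is, however, met after a small perturbation. Away from $Z$, tangency imposes $n-1\ge2$ conditions along a one-dimensional set, so transversality removes it. At a fixed point, the arc $g(s)=se_j+s^2\xi$ satisfies
\[
V(g)-\lambda_jsg'=s^2\bigl[(J_0-2\lambda_j)\xi+\tfrac12D^2V(e_j,e_j)\bigr]+O(s^3).
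\]
The map $J_0-2\lambda_j$ is nonzero on $\R^n/\R e_j$, since $n\ge3$ and real eigenvalues are simple. For generic $\xi$ the bracket is therefore not parallel to $e_j$, and the arc is not tangent to $V$ for small $s\neq0$.

\medskip\noindent\textbf{Remark 2:} The ranges of $\alpha$ and $n$ in (c) are sharp. If $h\to\mathrm{id}$ in $C^2$, then $K_h\to K$ locally uniformly off $Z$. Thus (c) fails at $\alpha=1$ for every $\Gamma\not\subset\CC$. For $n=2$ take $V=(1,\cos x)$ and $\Gamma=\emptyset$. After a $C^1$-small change of coordinates each trajectory still turns both ways, so it still has points of zero curvature.

\section{Coordinate construction}

Assume (b), and fix $0<\alpha<1$ and $\eta<1/2$. We start from $h=\mathrm{id}$ and add a locally finite sequence of corrections $u$. Each will have a norm as small as we wish, and we choose these norms to have sum less than $\eta$. The current map is always called $h$.

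Smallness comes from one estimate. If $u=O(\delta^2)$, $Du=O(\delta)$ and $D^2u=O(1)$ uniformly as $\delta\to0$, then
\begin{equation}\label{small}
\|u\|_\alpha=O(\delta^{1-\alpha}),
\end{equation}
because $|Du(X)-Du(X')|$ is bounded by a constant times $\min(\delta,|X-X'|)$.

\medskip\noindent\textbf{Lemma.} \textit{Let $\Sigma$ be $Z$ or $\Gamma\setminus Z$. Let $u$ be smooth near $\Sigma$, with $u=Du=0$ on $\Sigma$. In the second case suppose that $u$ vanishes near $Z$. Then $u$ agrees near $\Sigma$ with a smooth function on $\R^n$ of arbitrarily small norm. In the second case this function also vanishes near $Z$.}

\medskip\noindent\textit{Proof.} A locally finite partition of unity reduces the problem to compactly supported $u$, provided we choose summable norms. Multiply $u$ by $\beta(d^2/\delta^2)$, where $d$ is the distance to $\Sigma$ and $\beta$ is a bump function equal to $1$ near $0$. Since $u=O(d^2)$ and $Du=O(d)$, Eq.~(\ref{small}) applies. \hfill$\square$

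\subsection{First step: the fixed points}

We arrange that $\CC_h=\Gamma$ near a fixed point, placed at the origin. Write the arcs of $\Gamma$ as $g_j(s)=se_j+O(s^2)$. Their tangents are independent, so there are local coordinates $\psi_1,\dots,\psi_n$ with $\psi_j(g_k(s))=s\,\delta_{jk}$. We look for
\begin{equation}
h(X)=X+\sum_{j=1}^r\varphi_j\bigl(\psi_j(X)\bigr),
\end{equation}
where $\varphi_j$ takes values in $\R^n$ and $\varphi_j(0)=\varphi_j'(0)=0$.

Along the arc $g_k$ we have
\begin{align*}
V&=\lambda_ks\,e_k+O(s^2),&\gamma&=\lambda_k^2s\,e_k+O(s^2),\\
\dot\psi_j&=\delta_{jk}\lambda_ks+O(s^2),&\ddot\psi_k&=\lambda_k^2s+O(s^2).
\end{align*}
Hence $\Lambda=\ddot\psi_k/\dot\psi_k$ is smooth in $s$, with $\Lambda(0)=\lambda_k$, and $\gamma-\Lambda V=O(s^2)$. In $\ddot h-\Lambda\dot h$ the terms containing $\varphi_k'$ cancel, and $\psi_j=0$ for $j\ne k$. This leaves
\[
\ddot h-\Lambda\dot h=\gamma-\Lambda V+\varphi_k''(s)\dot\psi_k^2+\sum_{j\ne k}\varphi_j''(0)\dot\psi_j^2 .
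\]
The function $a_k(s)=(\Lambda V-\gamma)/\dot\psi_k^2$ is smooth. Define $\varphi_k$ by integrating twice
\begin{equation}
\varphi_k''(s)=a_k(s)-\sum_{j\ne k}a_j(0)\bigl(\dot\psi_j/\dot\psi_k\bigr)^2 .
\end{equation}
The ratios in the sum are smooth and vanish at $s=0$. So $\varphi_k''(0)=a_k(0)$ for all $k$, and $\ddot h=\Lambda\dot h$ on every arc.

Use the Lemma to make $h-\mathrm{id}$ globally defined and small. Near $Z$ the set $\CC_h$ now contains $\Gamma$, and by Proposition 1 it contains nothing else.

\subsection{Second step: a model for the normal acceleration}

We construct a smooth section $S$ of $E$ that equals $K_h$ near $Z$ and whose zero set is $\Gamma\setminus Z$, with all zeros regular.

By (b) the edges can be oriented so that positive half-branches point away from their fixed points and negative ones point toward them. Along each edge choose smooth linear isomorphisms $L_X:(T_X\Gamma)^\perp\to E_X$ that induce this orientation through Eq.~(\ref{orient}) and equal $dK_h$ close to $Z$. This is possible by Proposition 2, because the isomorphisms inducing a given orientation form a connected set. Over a closed loop both bundles are orientable, hence trivial, so there is no difficulty there either.

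In a thin tube around the edge put
\[
S(X+\xi)=\Pi_{X+\xi}L_X\xi,\qquad \xi\perp T_X\Gamma .
\]
Near $Z$ pass to $K_h$ with a cutoff. The two sections vanish on the edge and have the same derivative there, so this creates no other zeros close to the edge. We obtain $S$ on $N\setminus Z$, where $N$ is a closed regular neighborhood of $\Gamma$ made of balls and tubes.

It remains to extend $S$ without zeros over $M=\R^n\setminus\operatorname{int}N$. The unit spheres of $E$ are oriented copies of $\mathbb S^{n-2}$. By obstruction theory \cite{Stee51} the extension exists if the successive obstruction classes in
\[
H^{k+1}\bigl(M,\partial M;\pi_k(\mathbb S^{n-2})\bigr),\qquad k\ge n-2,
\]
vanish. The space $\R^n$ is contractible and $N$ deformation retracts onto $\Gamma$. Excision and the exact sequence of the pair $(\R^n,N)$ give, for any coefficients and $k\ge1$,
\begin{equation}\label{coh}
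H^{k+1}(M,\partial M)\cong H^k(N)\cong H^k(\Gamma).
\end{equation}
Since $\Gamma$ is a graph, these groups vanish for $k\ge2$. This settles the case $n\ge4$.

For $n=3$ there is one obstruction, which by Eq.~(\ref{coh}) lies in $H^1(N;\mathbb Z)$. Rotate $S$ within the oriented planes $E_X$ by a smooth map $f:N\to\mathbb S^1$. This changes the obstruction by the class of $f$, up to sign. Every class is represented by such a map, and we may take $f=1$ near the finite set $Z$. A suitable rotation therefore removes the obstruction. It changes neither the zeros of $S$ nor their regularity.

In all cases we obtain a continuous extension without zeros, which we smooth away from $\Gamma$.

\subsection{Third step: the edges}

We now make $K_h$ agree with $S$ to first order along the edges. Because $V$ is not tangent to them, there is a smooth function $t$ near $\Gamma\setminus Z$ with $t=0$ and $\dot t=1$ on $\Gamma\setminus Z$. Such functions exist locally, and a partition of unity preserves both conditions. Put
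\begin{equation}\label{u1}
u_1=\frac{t^2}{2\dot t^{\,2}}\,Dh\,(S-K_h).
\end{equation}
On the hypersurface $t=0$ we have $u_1=Du_1=0$ and $\ddot u_1=Dh\,(S-K_h)$. By Eq.~(\ref{Kh}), $K_{h+u_1}=S$ there. Moreover $u_1$ vanishes near $Z$. We apply the Lemma to $u_1$ and add the result to $h$.

Near the edges we can now write $S-K_h=tW$, with $W$ a smooth section that vanishes near $Z$. Put
\begin{equation}\label{u2}
u_2=\frac{t^3}{6\dot t^{\,2}}\,Dh\,W .
\end{equation}
Then $Du_2=O(t^2)$ and $\ddot u_2=t\,Dh\,W+O(t^2)$, so $K_{h+u_2}=S+O(t^2)$. Again we apply the Lemma and add the result to $h$.

The zeros of $S$ are regular, and $K_h=S$ near $Z$. It follows that $|K_h-S|<|S|$ at all points off $\Gamma$ in some neighborhood of $\Gamma$. Let $\rho$ be a cutoff supported in this neighborhood and equal to $1$ near $\Gamma$. Replace $S$ by $\rho K_h+(1-\rho)S$. The new section has no zeros off $\Gamma$ and equals $K_h$ near $\Gamma$.

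\subsection{Fourth step: the rest of phase space}

Let $F_0$ be a closed neighborhood of $\Gamma$ near which $S=K_h$. Cover its complement by compact sets $Q_1,Q_2,\dots$, each lying in a contractible flow box $U_i$ disjoint from $\Gamma$. Choose the family of boxes locally finite.

Suppose that $S$ has no zeros off $\Gamma$, and that $S=K_h$ on an open set $O$ containing $F=F_0\cup Q_1\cup\dots\cup Q_{i-1}$. We modify $h$ and $S$ in a compact subset of $U_i\setminus F$ so that the same holds for $F\cup Q_i$.

On $U_i$ there is a function $t$ with $\dot t=1$. Since $n-1\ge2$, there are also orthonormal sections $\nu_1=S/|S|$ and $\nu_2$ of $E$ over $U_i$. Consider the loop
\begin{equation}
w(\theta)=\cos2\theta\;\nu_1+\sin\theta\;\nu_2 .
\end{equation}
It has mean zero. It also misses the closed ray $\ell=\{-s\nu_1:s\ge0\}$, because $\sin\theta=0$ implies $\cos2\theta=1$. Let $d_0>0$ be its distance from $\ell$.

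Choose $\chi:\R^n\to[0,1]$ with compact support in $U_i\setminus F$, equal to $1$ near $Q_i\setminus O$. Choose a constant $A$ with $Ad_0>\max_{\supp\chi}|K_h|$. We claim that
\begin{equation}\label{avoid}
K_h+A\chi\,w(\theta)\notin\ell
\end{equation}
for all $\theta$, at all points of the compact set
\[
\supp\chi\cap\bigl(\overline O\cup\{\chi=1\}\bigr).
\]
Where $\chi=1$ this follows from the choice of $A$. On $\overline O$ we have $K_h=|S|\nu_1$. There the $\nu_2$ component in (\ref{avoid}) vanishes only if $\chi\sin\theta=0$, and the $\nu_1$ component is then at least $|S|>0$. This proves the claim. By compactness the distance from $\ell$ has a positive lower bound.

Now introduce the corrugation
\begin{equation}\label{corr}
u=-\delta^2A\chi\,Dh\Bigl[\tfrac14\cos\tfrac{2t}{\delta}\;\nu_1+\sin\tfrac t\delta\;\nu_2\Bigr].
\end{equation}
Everything except $\delta$ has already been fixed, so Eq.~(\ref{small}) applies. We have $Du=O(\delta)$ and $\ddot u=A\chi\,Dh\,w(t/\delta)+O(\delta)$. Therefore
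\begin{equation}
K_{h+u}=K_h+A\chi\,w(t/\delta)+O(\delta)
\end{equation}
uniformly on $\supp\chi$.

The open set $O'=O\cup\operatorname{int}\{\chi=1\}$ contains $F\cup Q_i$. For small $\delta$ we have $K_{h+u}\notin\ell$ on $O'\cap\supp\chi$. On the rest of $O'$ we have $K_{h+u}=S$. Take a cutoff $\rho$ supported in $O'$ and equal to $1$ near $F\cup Q_i$, and put
\[
S'=\rho K_{h+u}+(1-\rho)S .
\]
This section equals $S$ outside $\supp\chi$. A zero inside $\supp\chi$ would require $\rho>0$ and $K_{h+u}\in\ell$, which is impossible. Replacing $h,S$ by $h+u,S'$ completes the induction.

Each compact set meets only finitely many boxes. The process therefore defines a smooth $h$ with $\|h-\mathrm{id}\|_\alpha<\eta$ and $K_h=S$ on all of $\R^n\setminus Z$. Hence $\CC_h=\Gamma$, and Theorem 2 is proved. \hfill$\square$

\medskip\noindent\textbf{Remark 3:} Incompressibility adds no constraint on the curve. If $V$ has zero divergence, so does the transformed field divided by $\det Dh$. This rescaling changes neither the trajectories nor their curvature.

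\medskip\noindent\textbf{Remark 4:} When $Z=\emptyset$ the construction also applies to the locus where the $k$th time derivative of $X$ is parallel to the velocity, for any $k\ge2$. The case $k=3$ is the higher-order criterion of \cite{Roth98}. Replace $\ddot h$ by the $k$th derivative in Eq.~(\ref{Kh}). Use the factors $t^k/(k!\,\dot t^{\,k})$ and $t^{k+1}/((k+1)!\,\dot t^{\,k})$ in Eqs.~(\ref{u1}) and (\ref{u2}). In Eq.~(\ref{corr}) use $\delta^kA\chi\,Dh$ times a periodic $k$-fold primitive of $w$, evaluated at $t/\delta$. The rest of the proof is unchanged.

\section{Applications}

We first draw consequences for arbitrary flows. We then treat two models from \cite{Gilm10} without changing their coordinates.

\subsection{General flows}

\noindent\textbf{Corollary.} \textit{Let $n\ge3$. Each of the following can be achieved by a change of coordinates with $\|h-\mathrm{id}\|_\alpha$ arbitrarily small.}
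\begin{enumerate}
\item \textit{No two fixed points lie in the same component of $\CC_h$. If $Z=\emptyset$, then $\CC_h$ can be made empty.}
\item \textit{For $n$ odd, one smooth line contained in $\CC_h$ visits all the fixed points, in any given order along which $\det J$ alternates in sign.}
\item \textit{$\CC_h$ misses a given compact set $\Omega$ disjoint from $Z$. For $n$ odd this requires that $\sum\sgn\det J=0$ over the fixed points in each bounded component of $\R^n\setminus\Omega$. If that condition fails, $\CC_h$ meets $\Omega$ for every $h$.}
\end{enumerate}

\noindent\textit{Proof.} Arcs in $\R^n$ can be made disjoint by general position, and Remark 1 removes tangencies. So we only have to say how the half-branches are joined. For the first statement, send all of them to infinity. For the second, join successive fixed points along their branches $j=1$, whose charges are $\sgn\det J$, and send the remaining half-branches to infinity.

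For the third, Eq.~(\ref{total}) lets us pair opposite charges within each bounded component of $\R^n\setminus\Omega$. In the unbounded component we send the half-branches to infinity. Conversely, if $\CC_h$ misses $\Omega$, Theorem 1 forces the total charge in each bounded component to vanish. \hfill$\square$

\medskip
Suppose $n$ is odd and the flow enters a ball containing $Z$. The Poincar\'e--Hopf theorem gives $\sum\sgn\det J=-1$, so alternating orders exist. One and the same flow thus has nearby coordinates in which all its fixed points are connected, and others in which none are.

Closed edges are not restricted by (b). In three dimensions any knot can be added to the connecting curve, in any position relative to finitely many periodic orbits, up to a small isotopy.

The first statement also applies to flows that have a hidden attractor and no fixed point. The search method of \cite{Guan21} therefore admits no guarantee that holds in all coordinates.

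\subsection{R\"ossler model}

The equations are \cite{Ross76}
\begin{equation}
\dot x=-y-z,\quad \dot y=x+ay,\quad \dot z=b+z(x-c).
\end{equation}
Take $0<a<2$, $b>0$, $c>0$ and $c^2>4ab$. There are two fixed points $(az,-z,z)$, where $z>0$ solves $az^2-cz+b=0$.

\medskip\noindent\textbf{Proposition 3.} \textit{If $a(a+c)<4$, then $\CC$ contains a path joining the two fixed points. If $a<\sqrt2$ and $b$ are fixed and $c$ is sufficiently large, the fixed points lie in different components of $\CC$.}

\medskip\noindent\textit{Proof.} Put $k=a-\lambda$, $d=a+c$, $p=1-ak$ and $q=1-ak+k^2>0$. The first two rows of $JV=\lambda V$ give $V=v\,(-k,1,-q)$ for some $v$. For $v\neq0$ the third row gives
\begin{equation}\label{ros0}
q\,(\lambda+c-x)=kz .
\end{equation}
At a fixed point this same relation is the characteristic equation of $J$.

Set $z=q\zeta$. Equation (\ref{ros0}) and the conditions $\dot x=-kv$ and $\dot z=-qv$ become
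\begin{equation}\label{ros1}
\begin{gathered}
x=d-k(1+\zeta),\qquad y=kv-q\zeta,\\
v=k\zeta^2+(k-a)\zeta-b/q .
\end{gathered}
\end{equation}
The remaining condition $\dot y=v$ reads $pv=x-az$, that is,
\begin{equation}\label{ros2}
k\zeta\,(p\zeta+2)=d-k+pb/q .
\end{equation}
Every solution of these equations is a point of $\CC$. Equation (\ref{ros2}) implies
\begin{equation}\label{ros3}
k(1+p\zeta)^2=\Delta(k)\equiv ak^2-adk+d+p^2b/q .
\end{equation}

Let $ad<4$. Then $ak^2-adk+d>0$, so $\Delta>0$. For each $k>0$ the unique solution with $1+p\zeta>0$ is
\begin{equation}\label{ros4}
\zeta=\frac{d-k+pb/q}{k+\sqrt{k\Delta}} .
\end{equation}
This defines a smooth path in $\CC$.

At either fixed point choose a real eigenvalue. Equations (\ref{ros0})--(\ref{ros2}) then hold with $v=0$. Since $c-x=b/z>0$, Eq.~(\ref{ros0}) excludes $\lambda\ge a$, so $k>0$. From $x=az$ we find $\zeta=(d-k)/(k+aq)$, and hence
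\[
1+p\zeta=\frac{aq+ak^2-adk+d}{k+aq}>0 .
\]
Both fixed points lie on the path (\ref{ros4}).

For the second assertion put $\lambda_*=a-2/a<0$, which corresponds to $k=2/a$. We have
\[
\Delta(2/a)=\frac4a-a-c+\frac{a^2b}{4-a^2}<0
\]
for large $c$. By Eq.~(\ref{ros3}), $\lambda$ never equals $\lambda_*$ on $\CC\setminus Z$.

The real eigenvalues at a fixed point satisfy $q(\lambda+b/z)=(a-\lambda)z$. As $c\to\infty$, we have $z\to0$ at one fixed point and $z\to\infty$ at the other. At the first, for $\lambda\ge\lambda_*$, the left side exceeds the right, since $q\ge1-a^2/4$. At the second, for $\lambda\le\lambda_*$, the two sides have opposite signs. So all real eigenvalues lie below $\lambda_*$ at the first fixed point and above it at the second.

The function $\lambda$ is continuous on $\CC\setminus Z$, and its limit values at a fixed point are real eigenvalues there. The sign of $\lambda-\lambda_*$ therefore splits $\CC$ into two disjoint closed sets, each containing one fixed point. \hfill$\square$

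\medskip
The values $(a,b,c)=(0.556,2,4)$ of \cite{Gilm10} satisfy $a(a+c)<4$. Equations (\ref{ros1}) and (\ref{ros4}) give the arc joining the fixed points with one square root, where the parametrization in \cite{Gilm10} required a root of a quintic. If both fixed points lie in the unbounded component of the complement of the attractor, the Corollary shows that the crossings of the attractor found there can be removed by a small change of coordinates.

\subsection{Lorenz model}

The equations are \cite{Lore63}
\begin{equation}
\dot x=\sigma(y-x),\quad \dot y=Rx-y-xz,\quad \dot z=xy-bz .
\end{equation}

\noindent\textbf{Proposition 4.} \textit{If $\sigma>1$, $0<b<\sigma+1$ and $R>1$, then $\CC$ contains a path from the origin to each of the other two fixed points.}

\medskip\noindent\textit{Proof.} For $L>\sigma+1$ put $m=L-\sigma-1$, and consider the points
\begin{equation}\label{lor1}
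\begin{gathered}
x^2=\frac{m(L-b)(\mu+L)}{2\sigma+\mu-L},\\
y=(1+\mu/\sigma)x,\qquad z=R-1+\mu m/\sigma .
\end{gathered}
\end{equation}
There $\dot x=\mu x$ and $\dot y=\mu x(\sigma-L)/\sigma$. We also have $\dot z=-\mu m(\mu+L)/\sigma$, provided that
\begin{equation}\label{lor2}
\begin{gathered}
mG=b\sigma(R-1),\\
G=\mu(\mu+L-b)+\frac{(L-b)(\mu+L)(\sigma+\mu)}{2\sigma+\mu-L}.
\end{gathered}
\end{equation}
Substituting these three velocities gives $JV=-LV$. We solve Eq.~(\ref{lor2}) in two regions, in both of which $x^2\ge0$.

First let $\mu=-L-\nu$ with $\nu\ge0$. Then
\[
G=(L+\nu)(\nu+b)-(L-b)\nu f,\quad f=\frac{L+\nu-\sigma}{2L+\nu-2\sigma}.
\]
Here $0<f<1$ and $\partial_Lf\le0$. It follows that $G>\nu^2$ and $\partial_LG\ge b$ at fixed $\nu$. So $mG$ increases from $0$ to $\infty$ with $L$, and Eq.~(\ref{lor2}) has a unique solution $L(\nu)$, which is continuous. At $\nu=0$ it gives $Lm=\sigma(R-1)$, and the point (\ref{lor1}) is the origin.

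Next let $\mu\ge0$ and $\sigma+1<L<2\sigma+\mu$. Here $G>\mu^2$. Also $G$ increases with $L$ and diverges at the right end of the interval. Again there is a unique continuous solution $L(\mu)$. At $\mu=0$ it gives $x^2=b(R-1)$, $y=x$ and $z=R-1$. These are the other two fixed points.

Finally let $\nu\to\infty$ in the first region and $\mu\to\infty$ in the second. The lower bounds on $G$ give $m\to0$. Then $G/\mu^2\to1$, so $m\mu^2\to b\sigma(R-1)$. In both regions
\[
x\to0,\quad z\to R-1,\quad y^2\to\frac{b(R-1)(\sigma+1-b)}{\sigma}.
\]
The sign of $x$ can be chosen in each region so that the two paths have the same limit point. This point lies in the closed set $\CC$. The two choices of sign lead to the two fixed points. \hfill$\square$

\medskip
This proves, for all $R>1$, the connection computed in \cite{Gilm10} at $(R,\sigma,b)=(28,10,8/3)$. The paths leave the origin along the eigendirection of the most negative eigenvalue, which has charge $+1$. At the other two fixed points $\det J=-2b\sigma(R-1)$. When they are foci, all their half-branches have charge $-1$. By Theorem 1 there are no coordinates in which an edge joins the two foci directly.

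\section{Discussion}

We have determined what a flow in three or more dimensions implies about its connecting curve. It fixes the tangent directions at the fixed points, and it allows edges only between opposite charges. Among curves that are not tangent to the flow, every curve with these two properties occurs. The choice of connections, the knot types of the edges and their winding around periodic orbits can all be changed while the dynamics stays the same.

This does not make connecting curves uninformative in the coordinates supplied by a model, as Propositions 3 and 4 show. The corrugations of Sec.~VI have small first derivatives, but their second derivatives are not small. Any theorem identifying the connecting curve with the axis of a swirling motion must therefore use hypotheses that such changes of coordinates destroy.

We have not classified the possibilities in the plane, at degenerate fixed points, or for curves tangent to the flow. For the R\"ossler model we have not located the exact boundary between the connected and disconnected regimes.

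\end{document}
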